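\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Duals of Modular Nahm Sums]{Every Nahm Sum Occurs in the Dual of a Modular Nahm Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier's duality conjecture predicts that the dual of a modular Nahm sum is modular. In the counterexamples of Wang and of Cao and Wang, the dual is still a sum of two modular forms. We prove that for every Nahm sum $g$ there is a modular Nahm sum whose dual is $\alpha+\beta g$, where $\alpha$ and $\beta\neq0$ are modular forms. Its matrix can be taken integral and of determinant one. Hence a Nahm sum and its dual can be prescribed independently up to modular forms. Moreover, over the field generated by modular forms, the duals of modular Nahm sums span the same space as all Nahm sums.
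\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec-intro}

Nahm's problem \cite{Nahm} asks which of the series
\begin{align}\label{eq-Nahm}
f_{A,B,C}(q):=\sum_{n\in\N^r}\frac{q^{\frac12n^\T An+n^\T B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
\end{align}
are modular. Here $A$ is a rational symmetric positive definite $r\times r$ matrix, $B\in\mathbb{Q}^r$, $C\in\mathbb{Q}$ and $\N=\{0,1,2,\dots\}$. We write $q^c=e^{2\pi ic\tau}$ with $\mathrm{Im}\,\tau>0$, and $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, with $1/(q;q)_n=0$ for $n<0$. Modular forms have integral or half-integral weight on a subgroup of finite index in $\mathrm{SL}_2(\Z)$, and may have poles at the cusps. The word \emph{modular} alone refers to weight zero. If the \emph{Nahm sum} \eqref{eq-Nahm} is modular, then $(A,B,C)$ is a \emph{modular triple} of rank $r$.

Zagier \cite[p.~50]{Zagier} associated with each triple its \emph{dual}
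\begin{align}\label{eq-dual}
(A^\star,B^\star,C^\star):=\Big(A^{-1},\,A^{-1}B,\,\tfrac12B^\T A^{-1}B-\tfrac r{24}-C\Big).
\end{align}
Examples and the asymptotics as $q\to1$ led him to the following expectation.

\begin{conj}\label{conj-dual}
The dual of a modular triple is a modular triple.
\end{conj}

Wang \cite{Wang} disproved this in rank four, and Cao and Wang \cite{CW} did so in rank three. The rank cannot be lowered further, since the lists of modular triples of rank one \cite{Zagier} and of rank two \cite{HB2} are closed under duality. Hakimoglu-Brown \cite{HB3} has since found all modular triples for two families of rank three matrices, one of which contains the examples of \cite{CW}.

In \cite{Wang} and \cite{CW} the failure is mild: the dual is a sum of modular forms of weights zero and one. Wang pointed this out and asked for the correct form of the conjecture. One might try to keep its hypothesis and allow the dual to have mixed weight, or to involve quasimodular forms, mock theta functions or false theta functions. We show that no such statement is true unless it is true of all Nahm sums.

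The simplest instance can be written out. Put $H[x]:=x^\T Hx$ and
\[
\eta(\tau):=q^{1/24}(q;q)_\infty,\quad \varphi(q):=\sum_{k\in\Z}q^{k^2},\quad \theta_H(b):=\sum_{k\in\Z^s}q^{\frac12H[k+b]},
\]
where $H$ is a rational positive definite $s\times s$ matrix and $b\in\mathbb{Q}^s$.

\begin{theorem}\label{thm-six}
Let $a>1$ and $b$ be rational, put $a'=a/(2a-1)$, and let $(A,B,C)$ be the triple whose dual is given by $C^\star=ab^2/2$ and
\[
A^\star=\begin{pmatrix}
a&1-a&0&0&0&0\\ 1-a&a+3&-3&1&-4&4\\ 0&-3&3&0&4&-4\\ 0&1&0&1&0&0\\ 0&-4&4&0&8&-7\\ 0&4&-4&0&-7&8
\end{pmatrix},\quad
B^\star=\begin{pmatrix}ab\\-ab-1/2\\1/2\\-1/2\\0\\0\end{pmatrix}.
\]
Then $A$ is positive definite and
\begin{align}\label{six-1}
f_{A,B,C}(q)=\frac{\theta_{8/13}(1/4)}{\eta^3(\tau)}\sum_{k,z\in\Z}q^{\frac{a'}2(k+b)^2+\frac{1}{2(1-a')}\left(z+\frac12-a'(k+b)\right)^2}
\end{align}
is modular, whereas
\begin{align}\label{six-2}
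f_{A^\star,B^\star,C^\star}(q)=\frac{\varphi(q)\theta_a(b)\eta^2(2\tau)}{\eta^4(\tau)}+(q;q)_\infty\sum_{n=0}^\infty\frac{q^{\frac a2(n+b)^2}}{(q;q)_n}.
\end{align}
\end{theorem}

Thus every rank one Nahm sum with $a>1$ appears in the dual of a modular one. Our main theorem removes all restrictions. A \emph{series of Nahm type} is a series
\begin{align}\label{eq-type}
g(q)=\sum_{l\in\Z^r}\frac{(-1)^{\varepsilon(l)}q^{R(l)}}{(q;q)_{\lambda_1(l)}\cdots(q;q)_{\lambda_s(l)}}\qquad(r,s\geq0),
\end{align}
where $R$ is a rational quadratic polynomial with positive definite Hessian, and $\varepsilon,\lambda_1,\dots,\lambda_s$ are affine functions with integer coefficients. Every Nahm sum is of this type. We call a matrix \emph{unimodular} if it is integral of determinant one.

\begin{theorem}\label{thm-main}
For every series $g$ of Nahm type there is a modular triple $(A,B,C)$ with $A$ unimodular such that
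\begin{align}\label{eq-main}
f_{A^\star,B^\star,C^\star}(q)=\alpha(\tau)+\beta(\tau)g(q),
\end{align}
where $\alpha$ is a modular function and $\beta$ is a nonzero modular form.
\end{theorem}

For example, Ramanujan's third order mock theta function $f(q)$ occurs in the dual of a modular Nahm sum. Indeed, Watson's Appell series for $f(q)$ \cite{Watson} and \eqref{Euler} below give
\[
\sum_{k,u,v\in\Z}\frac{(-1)^kq^{2k^2+k(u-v)+\binom{u+1}2+\binom{v+1}2}}{(q;q)_u(q;q)_v}=(-q;q)_\infty^2(q;q)_\infty f(q).
\]

The unimodularity in Theorem \ref{thm-main} comes from a general reduction. Let $\cP$ be the set of modular functions that are positive for $\tau\in i\R_{>0}$. It is closed under sums and products.

\begin{theorem}\label{thm-uni}
For every triple $(A,B,C)$ there are a triple $(A_1,B_1,C_1)$ with $A_1$ unimodular and functions $\kappa,\kappa'\in\cP$ such that
\[
f_{A_1,B_1,C_1}=\kappa f_{A,B,C},\qquad f_{A_1^\star,B_1^\star,C_1^\star}=\kappa' f_{A^\star,B^\star,C^\star}.
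\]
\end{theorem}

Let $\mathcal K$ be the field generated by the modular forms of all weights.

\begin{corollary}\label{cor}
{\rm(1)} For any two series $g_1,g_2$ of Nahm type there is a Nahm sum with unimodular matrix which equals $\alpha_1+\beta_1g_1$ and whose dual equals $\alpha_2+\beta_2g_2$. Here the $\alpha_i$ are modular functions and the $\beta_i$ are nonzero modular forms.

{\rm(2)} A $\mathcal K$-vector space of meromorphic functions which contains the duals of all modular Nahm sums with unimodular matrix contains every Nahm sum.

{\rm(3)} Some modular Nahm sum with unimodular matrix has a dual that is transcendental over $\mathcal K(\tau,q)$.
\end{corollary}

Part (2) is the precise sense in which the conclusion of Conjecture \ref{conj-dual} cannot be repaired. It leaves room for versions with a stronger hypothesis. In particular, our construction needs nonzero linear terms, and we have not been able to decide the conjecture for $B=0$. We make no attempt to minimize the ranks.

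The basic operation in the proofs adjoins pairs of variables by means of the Durfee rectangle identity. A single pair gives Zagier's rank two family $\left(\begin{smallmatrix}a&1-a\\1-a&a\end{smallmatrix}\right)$ \cite{Zagier,VZ}. A pair attached to a rank one sum gives the first family of \cite{HB3}, whose stability under inversion is noted there. The symmetry $\theta_H(1/4)=\theta_H(3/4)$, which we use to hide a sign, also appears in \cite{HB3} as the vanishing of odd Fourier modes; that paper refers in addition to a quarter-period identity of Helminen. Our contribution is to iterate the operation in such a way that the hidden sign cuts an arbitrary series out of a theta function.

Section \ref{sec-pre} collects operations that are compatible with duality and gives a normal form for series of Nahm type. The theorems and the corollary are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

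We use Euler's identity and the Durfee rectangle identity (see \cite{Andrews}):
\begin{align}
\sum_{n\geq0}\frac{q^{\binom n2}z^n}{(q;q)_n}&=(-z;q)_\infty,\label{Euler}\\
\sum_{u-v=k}\frac{q^{uv-1/24}}{(q;q)_u(q;q)_v}&=\frac1{\eta(\tau)}\qquad(k\in\Z).\label{Durfee}
\end{align}
For $\mu\in\Z$ they give
\begin{align}
\sum_{u,v\geq0}\frac{(-1)^{u+\mu}q^{uv+\frac12(u-v+\mu+\frac12)^2-\frac1{24}}}{(q;q)_u(q;q)_v}
&=\begin{cases}0&\text{if }\mu<0,\\2\eta(2\tau)&\text{if }\mu=0,\end{cases}\label{switch}\\
\sum_{u,v\geq0}\frac{(-1)^{u+v}q^{uv+\frac12(u-v+\mu)^2-\frac1{24}}}{(q;q)_u(q;q)_v}
&=(-1)^\mu\frac{\varphi(-q^{1/2})}{\eta(\tau)}.\label{sign}
\end{align}
Indeed, by \eqref{Euler} the left side of \eqref{switch} equals
\[
(-1)^\mu q^{\frac12(\mu+\frac12)^2-\frac1{24}}(q^{1+\mu};q)_\infty(-q^{-\mu};q)_\infty,
\]
and \eqref{sign} follows from \eqref{Durfee}. Recall that $\theta_H(b)$ is a modular form of weight $s/2$ which depends only on $\pm b$ modulo $\Z^s$. In particular, for $s=1$ and $P\in\Z$ we have
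\begin{align}\label{quarter}
\theta_H\big(\tfrac P2+\tfrac14\big)=\theta_H\big(\tfrac14\big),\qquad
\theta_8\big(\tfrac P2\big)=\tfrac12\big(\varphi(q)+(-1)^P\varphi(-q)\big).
\end{align}

It is convenient to allow different bases, as Mizuno \cite{Mizuno} does. A \emph{datum} is a rational quadratic polynomial $Q$ on $\R^r$ with positive definite Hessian $S$, together with a matrix $D=\mathrm{diag}(d_1,\dots,d_r)$ whose diagonal entries are reciprocals of positive integers. It is \emph{ordinary} if $D=I$. We allow the empty datum, with $r=0$ and $Q=0$. The sum and the dual of a datum are
\[
\F(Q):=\sum_{n\in\N^r}\frac{q^{Q(n)}}{\prod_i(q^{d_i};q^{d_i})_{n_i}},\quad
Q^\star(m):=\sup_{x\in\R^r}\big(-m^\T Dx-Q(x)\big)-\frac{\tr D}{24},
\]
where $Q^\star$ has the same $D$. The sum converges absolutely, and $Q^{\star\star}=Q$. For ordinary data these definitions are \eqref{eq-Nahm} and \eqref{eq-dual}. The supremum is attained at the point $x_Q(m)$ determined by
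\begin{align}\label{crit}
\nabla Q(x_Q(m))=-Dm,
\end{align}
so $x_Q$ is a rational affine map with linear part $-S^{-1}D$.

Let $\Delta=\mathrm{diag}(\delta_1,\dots,\delta_s)$ be a matrix of the same kind as $D$. Let $H$ be a rational positive definite $s\times s$ matrix, and let $L:\R^r\to\R^s$ be a rational affine map with linear part $T$. The \emph{extension of $Q$ by $(\Delta,H,L)$} is
\[
\widehat Q(n,u,v):=Q(n)+u^\T\Delta v+\tfrac12H[u-v+L(n)]-\tfrac1{24}\tr\Delta,
\]
with diagonal matrix $D\oplus\Delta\oplus\Delta$.

\begin{lemma}\label{lem-ext}
Suppose that
\begin{align}\label{eq-W}
W:=2\Delta^{-1}-H^{-1}-TS^{-1}T^\T
\end{align}
is positive definite, and put $H'=W^{-1}$. Then $\widehat Q$ is a datum, $\widehat Q^\star$ is the extension of $Q^\star$ by $(\Delta,H',L\circ x_Q)$, and
\begin{align}\label{ext-sum}
\F(\widehat Q)=\frac1{\prod_a\eta(\delta_a\tau)}\sum_{n\in\N^r}\frac{q^{Q(n)}\,\theta_H(L(n))}{\prod_i(q^{d_i};q^{d_i})_{n_i}}.
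\end{align}
The analogous formula holds for $\widehat Q^\star$. If $\Delta=I$, the Hessian of $\widehat Q$ has determinant $\det S\det H/\det H'$.
\end{lemma}

\begin{proof}
We compute the supremum over $(\tilde n,\tilde u,\tilde v)$ that defines $\widehat Q^\star(m,u,v)$. With $k=u-v$ and $\tilde k=\tilde u-\tilde v$ we have
\[
-u^\T\Delta\tilde u-v^\T\Delta\tilde v-\tilde u^\T\Delta\tilde v
=u^\T\Delta v-\tfrac14\Delta[u+v+\tilde u+\tilde v]+\tfrac14\Delta[k-\tilde k].
\]
Maximizing over $\tilde u+\tilde v$ removes the middle term. Put $y=\tilde n-x_Q(m)$, $w=\tilde k+L(\tilde n)$ and $z=k+L(x_Q(m))$. Then $\widehat Q^\star(m,u,v)$ is the sum of $Q^\star(m)+u^\T\Delta v-\tr\Delta/24$ and
\begin{align*}
&\sup_{y,w}\Big(\tfrac14\Delta[z+Ty-w]-\tfrac12S[y]-\tfrac12H[w]\Big)\\
&\quad=\sup_{\xi,y,w}\Big(\xi^\T(z+Ty-w)-\Delta^{-1}[\xi]-\tfrac12S[y]-\tfrac12H[w]\Big)\\
&\quad=\sup_\xi\Big(\xi^\T z-\tfrac12W[\xi]\Big)=\tfrac12H'[z].
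\end{align*}
This identifies $\widehat Q^\star$. Since the supremum is finite for all real $(m,u,v)$, the Hessian of $\widehat Q$ is positive definite. Formula \eqref{ext-sum} and its analogue follow from \eqref{Durfee}.

If $\Delta=I$, use the coordinates $n$, $w=u-v+Tn$ and $\sigma=u+v$, a change of determinant $\pm2^s$. The Hessian form becomes $S[n]+H[w]-\frac12|w-Tn|^2+\frac12|\sigma|^2$. Hence the determinant is
\[
4^s2^{-s}\det S\det H\det\big(I-\tfrac12(H^{-1}+TS^{-1}T^\T)\big)=\det S\det H\det W.\qedhere
\]
\end{proof}

For fixed $H$ and $L$, the condition on $W$ holds as soon as the $\delta_a$ are small. The next lemma shows that small bases can always be eliminated. For $N=2$ this is the device by which Wang \cite{Wang} passes from Mizuno's sums to ordinary ones. Given $N\geq1$, put
\[
\rho_\nu:=\frac{2\nu+1-N}{2N},\qquad k_\nu^\perp:=k_\nu-\frac{k_0+\dots+k_{N-1}}N\qquad(0\leq\nu<N),
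\]
where the $k_\nu$ are numbers or vectors.

\begin{lemma}\label{lem-split}
For every datum $Q$ there is an ordinary datum $\widetilde Q$ with $\F(\widetilde Q)=\F(Q)$ and $\F(\widetilde Q^\star)=\F(Q^\star)$.
\end{lemma}

\begin{proof}
Expanding $(-zq^{1/(2N)};q^{1/N})_\infty=\prod_\nu(-zq^{1/2+\rho_\nu};q)_\infty$ by \eqref{Euler} gives
\[
\frac1{(q^{1/N};q^{1/N})_n}=\sum_{k_0+\dots+k_{N-1}=n}\frac{q^{E(k)}}{\prod_\nu(q;q)_{k_\nu}},\qquad E(k):=\tfrac12|k^\perp|^2+\rho^\T k^\perp.
\]
So $\F$ is unchanged if we replace a variable $n$ having $d=1/N$ by $\sum k_\nu$, where each $k_\nu$ has $d=1$, and add $E(k)$ to $Q$. This operation commutes with duality. Indeed, $m^\T k=\frac1N(\sum m_\nu)(\sum k_\nu)+(m^\perp)^\T k^\perp$, and the supremum over $k^\perp$ contributes
\[
\tfrac12|m^\perp+\rho|^2=E(m)+\tfrac1{24}\big(N-\tfrac1N\big),
\]
while $\tr D$ increases by $N-1/N$. Now treat each variable in turn.
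\end{proof}

The proof of Theorem \ref{thm-uni} needs a variant that controls denominators. It rests on a cyclic symmetry of a kind familiar from the theory of $N$-cores \cite{GKS}.

\begin{lemma}\label{lem-cyc}
Let $G$ be a positive definite $t\times t$ matrix and $e=(1,0,\dots,0)^\T\in\Z^t$. For $\sigma\in\Z^t$, the sum of $q^{\frac12\sum_\nu G[k_\nu^\perp+\rho_\nu e]}$ over all $k_0,\dots,k_{N-1}\in\Z^t$ with $\sum k_\nu=\sigma$ does not depend on the first coordinate of $\sigma$.
\end{lemma}

\begin{proof}
The bijection $(k_0,\dots,k_{N-1})\mapsto(k_{N-1}+e,k_0,\dots,k_{N-2})$ adds $e$ to $\sigma$ and permutes the vectors $k_\nu^\perp+\rho_\nu e$ cyclically.
\end{proof}

The \emph{classes} of a quadratic polynomial with rational Hessian $S$ are the cosets of $\{n\in\Z^r:Sn\in\Z^r\}$ in $\Z^r$. A \emph{partial sum} of a series with this exponent is its restriction to one class. There is only one class exactly when $S$ is integral.

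\begin{lemma}\label{lem-free}
Let $Q$ be ordinary, and let $H,L$ be as above with $4\mid s$. Choose a positive integer $N$ such that $2NI-H^{-1}-TS^{-1}T^\T$ is positive definite, and let $H'$ be its inverse. Put
\begin{gather*}
Y(n,K)=Q(n)+\tfrac12H[K+L(n)],\\
Y'(m,K)=Q^\star(m)+\tfrac12H'[K+L(x_Q(m))],\\
\mathcal Z(Y)=\eta^{-s}(\tau)\sum_{n\in\N^r,\,K\in\Z^s}\frac{q^{Y(n,K)}}{\prod_i(q;q)_{n_i}}.
\end{gather*}
There are an ordinary datum $\widehat Q$ and $\kappa,\kappa'\in\cP$ with the following properties.
\begin{enumerate}
\item The classes of $\widehat Q$ correspond bijectively to those of $Y$, and each partial sum of $\F(\widehat Q)$ is $\kappa$ times the corresponding partial sum of $\mathcal Z(Y)$.
\item The same holds for $\widehat Q^\star$, $Y'$ and $\kappa'$.
\item The Hessian of $\widehat Q$ has determinant $\det S\det H/\det H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by an integral quaternion of norm $2N-1$ gives an integral $4\times4$ matrix $J_0$ with $J_0^\T J_0=(2N-1)I$ and $\det J_0=(2N-1)^2$. Since $\mathrm{SL}_4(\Z)\to\mathrm{SL}_4(\Z/2N\Z)$ is onto, there is $J\in\mathrm{SL}_4(\Z)$ with $J^\T J\equiv-I\pmod{2N}$. Put
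\[
G=\tfrac12(J^\T J+I),\qquad G'=G(J^\T J)^{-1}.
\]
These matrices are positive definite and all their entries are divisible by $N$. Moreover $G^{-1}+G'^{-1}=2I$ and $\det G=\det G'$.

Write $k\in\R^{4sN}$ as $(k_{a,\nu})$ with $k_{a,\nu}\in\R^4$, $1\leq a\leq s$ and $0\leq\nu<N$. Let $K_a$ be the first coordinate of $\sum_\nu k_{a,\nu}$. Group the other $3s$ coordinates of these sums into vectors $M_1,\dots,M_{3s/4}\in\R^4$. Put $\mathbf L(n)_{a,\nu}=(L_a(n)/N+\rho_\nu)e$, and define $\mathbf H$ by
\begin{align}\label{big-H}
\mathbf H[k+\mathbf L(n)]=H[K+L(n)]+\frac1N\sum_jG[M_j]+\sum_{a,\nu}G[k_{a,\nu}^\perp+\rho_\nu e].
\end{align}
Let $\widehat Q$ be the extension of $Q$ by $(I,\mathbf H,\mathbf L)$.

Use $K/\sqrt N$, the $M_j/\sqrt N$ and an orthonormal basis of the sum-zero hyperplane of $\R^N$ to form orthonormal coordinates on $\R^{4sN}$. In these coordinates $\mathbf H=NH\oplus G\oplus\dots\oplus G$, and the linear part of $\mathbf L$ is $n\mapsto(Tn/\sqrt N,0)$. So the matrix \eqref{eq-W} is the inverse of $NH'\oplus G'\oplus\dots\oplus G'$. Lemma \ref{lem-ext} now gives (3). It also shows that $\widehat Q^\star$ has the same shape as $\widehat Q$, with $Q^\star,H',L\circ x_Q,G'$ in place of $Q,H,L,G$. It therefore suffices to prove (1).

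The last two terms of \eqref{big-H} have integral matrices, because $G/N$ is integral and $\sum_\nu G[k_\nu^\perp]=\sum_\nu G[k_\nu]-\frac1NG[\sum_\nu k_\nu]$. Thus the Hessian of $\widehat Q$ is congruent modulo $\Z$ to the pullback of the Hessian of $Y$ under $(n,u,v)\mapsto(n,K)$, where $k=u-v$. This map of lattices is surjective, so the classes of $\widehat Q$ are the preimages of the classes of $Y$. Now fix $(n,K)$ and sum over the other variables using \eqref{Durfee}. The last two terms of \eqref{big-H} produce a theta series in $4sN-s$ variables, which is independent of $K$ by Lemma \ref{lem-cyc}. Its quotient by $\eta^{4sN-s}(\tau)$ is the required $\kappa$.
\end{proof}

Finally, we put series of Nahm type in a form to which Lemma \ref{lem-ext} applies.

\begin{lemma}\label{lem-normal}
For every series $g$ of Nahm type there is $h\in\N$ such that $\eta^h(\tau)g$ has a representation \eqref{eq-type} in which $R-\frac14\sum\lambda_a^2$ has positive definite Hessian, $s$ is even, and $\min_{\R^r}R=-s/24$.
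\end{lemma}

\begin{proof}
Schur's finite form of the pentagonal number theorem \cite{Schur} states that
\[
\sum_{j\in\Z}(-1)^jq^{j(3j+1)/2}\genfrac{[}{]}{0pt}{}{k}{\lfloor(k-3j)/2\rfloor}_q=1\qquad(k\in\N).
\]
Put $d=3j$ if $k-j$ is even and $d=-3j-1$ otherwise. With $\chi=\big(\frac{12}{\cdot}\big)$ the identity becomes
\[
\frac1{(q;q)_k}=\sum_{u\in\Z}\frac{\chi(2d+1)q^{d(d+1)/6}}{(q;q)_u(q;q)_{k-u}},\qquad d=2u-k,
\]
which also holds trivially for $k<0$. For odd $m$, the pentagonal number theorem gives $\sum_{w\in\Z}(-1)^wq^{(6w+m)^2/24}=\chi(m)\eta(\tau)$. Hence
\begin{align}\label{double}
\frac{\eta(\tau)}{(q;q)_k}=\sum_{u,w\in\Z}\frac{(-1)^wq^{d(d+1)/6+(6w+2d+1)^2/24}}{(q;q)_u(q;q)_{k-u}}\qquad(k\in\Z).
\end{align}

Suppose that $R-\gamma\sum\lambda_a^2$ has positive definite Hessian, where $0<\gamma<1/6$. Apply \eqref{double} to every denominator. This represents $\eta^s(\tau)g$ with a new exponent $\widetilde R$ and new functions $\widetilde\lambda_j$. Since $u^2+(k-u)^2=(k^2+d^2)/2$, the polynomial $\widetilde R-2\gamma\sum\widetilde\lambda_j^2$ has the same Hessian as
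\[
R-\gamma\sum_a\lambda_a^2+\sum_a\Big(\big(\tfrac16-\gamma\big)d_a^2+\tfrac1{24}(6w_a+2d_a)^2\Big),
\]
and this Hessian is positive definite. So $\gamma$ has been doubled. Starting with a small power of $1/2$, we reach $\gamma=1/4$ in finitely many steps.

Next insert factors $1/(q;q)_0$ until $s$ is even and $c:=\min R+(s+2)/24$ is positive. Choose an integer $M$ with $cM^2>1/2$, and multiply by
\[
1=\sum_{l_0\in\Z}\frac{q^{c(Ml_0+1)^2-c}}{(q;q)_{l_0}(q;q)_{-l_0}}.
\]
This preserves the first condition, increases $s$ by two, and lowers $\min R$ by $c$.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-six}]
Starting from the empty datum, we make three extensions with $\Delta=1$:
\begin{align*}
Q_1&=ij+\tfrac a2(i-j+b)^2-\tfrac1{24},\\
Q_2&=Q_1+uv+\tfrac12\big(u-v-j+\tfrac12\big)^2-\tfrac1{24},\\
Q_3&=Q_2+u'v'+4\big(u'-v'+\tfrac12(u-j)\big)^2-\tfrac1{24}.
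\end{align*}
In the variables $(i,j,u,v,u',v')$, the polynomial $Q_3$ is the exponent of $f_{A^\star,B^\star,C^\star}$. Note that
\begin{align}\label{six-grad}
\tfrac12(u-j)=\tfrac12\partial_uQ_2-\tfrac14.
\end{align}
The three values of $W$ in \eqref{eq-W} are $1/a'$, $1-a'$ and $2-\frac18-\frac14=\frac{13}8$. They are positive, so $Q_3$ is a datum.

By \eqref{crit} and \eqref{six-grad}, the function $\frac12(u-j)$ takes values in $\frac14+\frac12\Z$ at the points $x_{Q_2}(m)$, $m\in\Z^4$. Lemma \ref{lem-ext} and \eqref{quarter} therefore give $\F(Q_3^\star)=\theta_{8/13}(1/4)\F(Q_2^\star)/\eta(\tau)$. The second coordinate of $x_{Q_1}(i,j)$ is $a'(i-j+b)-i$. Evaluating $\F(Q_2^\star)$ by Lemma \ref{lem-ext} and \eqref{Durfee}, we obtain \eqref{six-1}, which is modular.

On the other hand, \eqref{ext-sum} and \eqref{quarter} give
\[
\F(Q_3)=\frac{\varphi(q)\F(Q_2)+\varphi(-q)V}{2\eta(\tau)},\qquad \F(Q_2)=\frac{\theta_a(b)\theta_1(1/2)}{\eta^2(\tau)},
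\]
where $V$ is the series $\F(Q_2)$ with the sign $(-1)^{u-j}$ inserted. By \eqref{switch} with $\mu=-j$, only $j=0$ contributes to $V$, so
\[
V=2\eta(2\tau)q^{-1/24}\sum_{i\geq0}\frac{q^{\frac a2(i+b)^2}}{(q;q)_i}.
\]
Now \eqref{six-2} follows from $\theta_1(1/2)=2\eta^2(2\tau)/\eta(\tau)$ and $\varphi(-q)=\eta^2(\tau)/\eta(2\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uni}]
(1) We first prove the following claim. \emph{For every ordinary datum $Q$ there is an ordinary datum $\widehat Q$ with integral Hessian such that $\F(\widehat Q)\in\cP\F(Q)$ and $\F(\widehat Q^\star)\in\cP\F(Q^\star)$. If $S^{-1}$ is integral, then every partial sum of $\F(\widehat Q^\star)$ lies in $\cP\F(Q^\star)$.}

The form $n^\T Sn'$ modulo $\Z$ is defined on the finite group $\cG=\Z^r/(\Z^r\cap S^{-1}\Z^r)$. We can write
\begin{align}\label{form-sum}
n^\T Sn'\equiv\sum_t\frac{\chi_t(n)\chi_t(n')}{N_t}\pmod\Z
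\end{align}
with finitely many homomorphisms $\chi_t:\cG\to\Z/N_t\Z$, repetitions being allowed. To see this, decompose $\cG$ into cyclic groups with coordinates $y_i$. The coefficient of $y_iy_j'$ is killed by the orders of both cyclic factors. Now use $y_iy_j'+y_jy_i'=(y_i+y_j)(y_i'+y_j')-y_iy_i'-y_jy_j'$ and $-1/N\equiv(N-1)/N$.

The root lattice $\mathsf A_{N-1}=\{k\in\Z^N:\sum k_\nu=0\}$ has dual lattice $\{k^\perp:k\in\Z^N\}$. The map $k^\perp\mapsto\sum k_\nu$ identifies its discriminant group with $\Z/N\Z$, carrying the form $-yy'/N$. By Lemma \ref{lem-cyc} with $t=G=1$, all $N$ cosets have the same theta series after translation by $\rho$.

Let $\Lambda$ be the orthogonal sum of the $\mathsf A_{N_t-1}$ and of enough copies of $\Z$ to make the rank $s$ a positive multiple of $4$. Identify $\Lambda$ with $\Z^s$, let $H$ be its Gram matrix, and let $b$ be the sum of the vectors $\rho$ of the root lattices. The $\chi_t$ define a homomorphism $\cG\to H^{-1}\Z^s/\Z^s$. Every homomorphism $\cG\to\mathbb Q/\Z$ has the form $n\mapsto w^\T Sn$ with $w\in\Z^r$, so ours is induced by $T=T_0S$ for an integral matrix $T_0$. Apply Lemma \ref{lem-free} with $L(n)=Tn+b$ and $N$ large.

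The matrices $H$ and $HT$ are integral, and so is $S+T^\T HT$ by \eqref{form-sum}. Thus $Y$, and hence $\widehat Q$, has integral Hessian. Since $\theta_H(L(n))=\theta_H(b)$ for all $n\in\Z^r$, we have $\F(\widehat Q)\in\cP\F(Q)$. On the dual side $L(x_Q(m))=-T_0m+b'$ with $b'$ constant. The unimodular substitution $z=K-T_0m$ turns $Y'$ into $Q^\star(m)+\frac12H'[z+b']$, so $\F(\widehat Q^\star)\in\cP\F(Q^\star)$. If $S^{-1}$ is integral, a class of $Y'$ only restricts $z$ to a coset of a sublattice of finite index. This proves the claim.

(2) Write $f=f_{A,B,C}$ and $f^\star=f_{A^\star,B^\star,C^\star}$. Apply the claim to the dual triple, dualize, and apply the claim again. We obtain an ordinary datum $Q$ with integral Hessian $S$ such that $\F(Q)\in\cP f$ and all partial sums of $\F(Q^\star)$ lie in $\cP f^\star$. The triple $(1,0,-1/48)$ is self-dual and its sum lies in $\cP$. Adding copies of it, we may assume that the rank $r$ of $Q$ is even and at least $8$.

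Choose $c=2N$ so that $cS-I$ is positive definite. Let $s=2r$ and $L(n)=Tn=(n,0)$, and put
\[
X=cI-TS^{-1}T^\T=(cI_r-S^{-1})\oplus cI_r.
\]
For $y\in\Z^r$, the vector $S(cS-I)^{-1}y$ is integral if and only if $(cS-I)^{-1}y=cS(cS-I)^{-1}y-y$ is integral. Therefore $-y^\T X^{-1}y'$ modulo $\Z$ is a nondegenerate form on
\[
\cG_1=\Z^{2r}/(\Z^{2r}\cap X\Z^{2r})=\Z^r/(cS-I)\Z^r\oplus(\Z/c\Z)^r.
\]
This group has order $\det S\det X$. It can be generated by $r$ elements, because the two summands have coprime orders.

Every symmetric bilinear form on a finite abelian group comes from a quadratic form with values in $\mathbb Q/2\Z$. (In a cyclic decomposition with orders $n_i$, lift the diagonal coefficients to fractions $a_i/n_i$ with $a_in_i$ even.) By Nikulin \cite[Corollary 1.10.2]{Nikulin}, a nondegenerate finite quadratic form is the discriminant form of a positive definite even lattice of rank $t$, provided that $t$ is congruent to its signature modulo $8$ and exceeds the minimal number of generators. Choose such a $t$ with $r<t\leq r+8$, and add $2r-t$ copies of $\Z$. We get a positive definite integral lattice $\Lambda_1$ of rank $2r$ and an isometry of bilinear forms $\Lambda_1^*/\Lambda_1\cong\cG_1$.

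Any two generating $2r$-tuples of $\cG_1$ are equivalent under $\mathrm{GL}_{2r}(\Z)$. Indeed, by the Smith normal form each is equivalent to a tuple $(\mathbf g,0)$ with $\mathbf g$ a generating $r$-tuple, and $(\mathbf g,0)\sim(\mathbf g,\mathbf g')\sim(0,\mathbf g')$. So some basis of $\Lambda_1^*$ maps to the image in $\cG_1$ of the standard basis of $\Z^{2r}$. Its Gram matrix $U$ satisfies $U\equiv-X^{-1}\pmod\Z$ and $\det U=1/|\cG_1|$.

Put $H=X^{-1}+U$. Then $H$ is integral, and $X-H^{-1}=XUH^{-1}$ is positive definite because $H-X^{-1}$ is. Apply Lemma \ref{lem-free}. The Hessian of $Y$ is integral, so the Hessian of $\widehat Q$ is integral, and its determinant is $\det S\det X\det U=1$. Since $\theta_H(Tn)=\theta_H(0)$, we have $\F(\widehat Q)\in\cP f$. Finally, $\theta_{H'}(Tx_Q(m))$ depends only on $S^{-1}m$ modulo $\Z^r$, that is, on the class of $m$. Hence $\F(\widehat Q^\star)$ is a combination of the partial sums of $\F(Q^\star)$ with coefficients in $\cP$, and it lies in $\cP f^\star$.
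\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-split} and Theorem \ref{thm-uni}, it suffices to find a datum $Q_3$ such that $\F(Q_3)=\alpha+\beta g$ and $\F(Q_3^\star)$ is modular. A power of $\eta(\tau)$ can be absorbed in $\beta$, so we assume that \eqref{eq-type} satisfies the three conditions of Lemma \ref{lem-normal}. Below, $\delta_1,\delta_2,\delta_3$ are reciprocals of positive integers.

(1) \emph{The construction.} For $k=(n,l)\in\R^s\times\R^r$ put
\[
\mu_a=n_a-\lambda_a(l)\quad(1\leq a\leq s),\qquad R_1(k)=R(l)+M\sum_{a=1}^s\mu_a^2.
\]
The quadratic part of $R(l)-\frac14|n|^2$ is positive definite on the common kernel of the linear parts of the $\mu_a$. Hence $R_1-\frac14|n|^2$ has positive definite Hessian for a large integer $M$. For small $\delta_1$ the same is true of $R_1-\frac14\Delta_1[k]$, where $\Delta_1=I_s\oplus\delta_1I_r$. As $\min R_1=-s/24$, we can write $R_1=\frac12H_1[k+b]-s/24$, and then $2\Delta_1^{-1}-H_1^{-1}$ is positive definite. The extension of the empty datum by $(\Delta_1,H_1,b)$ is the datum
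\[
Q_1(i,j)=i^\T\Delta_1j+R_1(i-j)-r\delta_1/24.
\]

From now on $(n,l)=i-j$. Put $\mu_0=-\sum_{a=1}^s(j_a+\mu_a)$ and
\[
L_2(i,j)=\big(\mu_0+\tfrac12,\dots,\mu_s+\tfrac12,\ \varepsilon(l)\big).
\]
The linear part $T$ of $L_2$ is integral. Let $Q_2$ be the extension of $Q_1$ by $(\delta_2I,\delta_2I,L_2)$, with new variables $u_a,v_a$ for $0\leq a\leq s+1$. Here $W=\delta_2^{-1}I-TS^{-1}T^\T$, where $S$ is the Hessian of $Q_1$, and we take $\delta_2$ small enough to make it positive definite. Finally, put
\[
P=\sum_{a=0}^s(u_a+\mu_a)+u_{s+1}+v_{s+1}.
\]
Let $Q_3$ be the extension of $Q_2$ by $(\delta_3,8,P/2)$, with $\delta_3$ small enough for Lemma \ref{lem-ext} to apply. We write $H_1',H_2',H_3'$ for the matrices $H'$ of the three extensions.

(2) \emph{The sum $\F(Q_3)$.} Since $P$ is integral at integer points, \eqref{ext-sum} and \eqref{quarter} give
\begin{align}\label{F3}
\F(Q_3)=\frac{\varphi(q)}{2\eta(\delta_3\tau)}\F(Q_2)+\frac{\varphi(-q)}{2\eta(\delta_3\tau)}V,
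\end{align}
where $V$ is the series $\F(Q_2)$ with the sign $(-1)^P$ inserted. As $T$ is integral,
\[
\F(Q_2)=\frac{\theta_{H_1}(b)\,\theta_{\delta_2I}(L_2(0,0))}{\eta^s(\tau)\eta^r(\delta_1\tau)\eta^{s+2}(\delta_2\tau)}.
\]
So the first term of \eqref{F3} is a modular function $\alpha$.

In $V$, fix $i,j\in\N^{s+r}$ and sum over each pair $(u_a,v_a)$, using \eqref{switch} and \eqref{sign} with $q^{\delta_2}$ in place of $q$. The result is zero unless $\mu_0,\dots,\mu_s$ are all nonnegative. But
\[
\mu_0+\dots+\mu_s+j_1+\dots+j_s=0,
\]
so in that case all these terms vanish. This means that $j_a=0$ and $i_a=\lambda_a(l)$ for $1\leq a\leq s$, and then $R_1(i-j)=R(l)$. Summing over the last $r$ pairs $(i_a,j_a)$ by \eqref{Durfee}, we obtain
\[
V=\big(2\eta(2\delta_2\tau)\big)^{s+1}\frac{\varphi(-q^{\delta_2/2})}{\eta(\delta_2\tau)\eta^r(\delta_1\tau)}\,g(q).
\]
Thus the second term of \eqref{F3} is $\beta g$ with $\beta$ a nonzero modular form.

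(3) \emph{The sum $\F(Q_3^\star)$.} We have $\partial_{u_a}Q_2=\delta_2(u_a+L_{2,a})$ and $\partial_{v_a}Q_2=\delta_2(v_a-L_{2,a})$. Hence
\[
P+\frac{s+1}2=\frac1{\delta_2}\Big(\sum_{a=0}^{s+1}\partial_{u_a}+\partial_{v_{s+1}}\Big)Q_2.
\]
By \eqref{crit}, the right side is an integer at $x_{Q_2}(m)$ for every integral $m$. Since $s$ is even, $P(x_{Q_2}(m))/2$ lies in $\frac14+\frac12\Z$. Lemma \ref{lem-ext} and \eqref{quarter} give
\[
\F(Q_3^\star)=\frac{\theta_{H_3'}(1/4)}{\eta(\delta_3\tau)}\F(Q_2^\star).
\]
The Hessian of $Q_1$ sends $(j,j)$ to $(\Delta_1j,\Delta_1j)$, so $x_{Q_1}(i,j)=x_{Q_1}(i-j,0)-(j,j)$. As $T$ is integral, $L_2(x_{Q_1}(i,j))$ modulo $\Z^{s+2}$ depends only on $k=i-j$. By Lemma \ref{lem-ext} and \eqref{Durfee},
\[
\F(Q_2^\star)=\frac{\sum_{k\in\Z^{s+r},\,z\in\Z^{s+2}}q^{\frac12H_1'[k+b]+\frac12H_2'[z+L_2(x_{Q_1}(k,0))]}}{\eta^s(\tau)\eta^r(\delta_1\tau)\eta^{s+2}(\delta_2\tau)}.
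\]
The exponent in the numerator is a rational quadratic polynomial in $2s+r+2$ variables, with positive definite Hessian and real minimum zero. So the numerator is a theta series of the same weight as the denominator, and $\F(Q_3^\star)$ is modular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Apply Theorem \ref{thm-main} to $g_1$ and to $g_2$. Take the direct sum of the dual of the first triple with the second triple.

(2) The space contains the nonzero modular function $f_{1,0,-1/48}$, which is its own dual, and so it contains $\mathcal K$. By \eqref{eq-main} it contains every series of Nahm type.

(3) For $k\in\N$ let $h_k=\sum_{n\geq0}q^{n^2+(k+1)n}/((q;q)_n(q;q)_{n+k})$. Subtracting $h_k$ from the Durfee sum gives $1/(q;q)_\infty-h_k=q^{k+1}h_{k+1}$. Hence the series $g=q^{1/12}h_0$, which is of Nahm type, satisfies
\[
\eta(\tau)g=\psi:=\sum_{n\geq0}(-1)^nq^{(2n+1)^2/8}.
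\]
By Theorem \ref{thm-main} it suffices to show that $\psi$ is transcendental over $\mathcal K(\tau,q)$. Let $q=e^{-t}$ with $t\to0^+$. The Mellin transform gives
\[
\psi\sim\frac12\sum_{k\geq0}\frac{|E_{2k}|}{k!}\Big(\frac t8\Big)^k,
\]
where the $E_{2k}$ are the Euler numbers, and this series diverges.

By expansion at the cusp $0$, every nonzero element of the ring generated by $\tau$, $q$ and the modular forms equals $e^{c/t}(a(t)+O(e^{-c'/t}))$. Here $c\in\R$, $c'>0$, and $a$ is a nonzero convergent Laurent series in $t^{1/2}$. Suppose that $\psi$ satisfies a nontrivial polynomial equation over this ring. Retaining the coefficients with the largest $c$, we find that the asymptotic series of $\psi$ is algebraic over the field of convergent Laurent series in $t^{1/2}$. By Puiseux's theorem it then converges, a contradiction.
\end{proof}

\end{document}
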